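\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\pcr}{p_{\mathrm{cr}}}
\newcommand{\psk}{p_{\mathrm{sk}}}

\begin{document}

\title{Strong Converse Theorems for Interactive Common Randomness and Secret Key Generation with Unlimited Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two parties observe arbitrarily many samples of a finite memoryless source, exchange $c$ bits in any number of rounds, and try to agree on $k$ random bits. For vanishing error, the least possible $c$ is known to be asymptotic to $(1-s)k$, where $s$ is the symmetric strong data processing constant of the source. This paper proves the strong converse. Below the threshold, the success probability decays exponentially in $k$, at a rate that depends on neither the number of samples nor the number of rounds. The same holds for secret keys. For binary symmetric and Gaussian sources with correlation $\rho$, we determine the exponent exactly: under the total variation criterion and with $x=c/k\le 1-\rho^2$, it equals $\frac12\big(1-x-\rho\sqrt{1-x^2/(1-\rho^2)}\big)$, and a single message attains it. The proofs rest on an entropy inequality that interpolates between hypercontractivity and interactive strong data processing, and that tensorizes.
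\end{abstract}

\section{Introduction}\label{sec:intro}
\IEEEPARstart{T}{his} paper concerns the generation of common randomness from correlated observations \cite{AC98,STW20}. Alice and Bob hold the two components of a memoryless source. They talk over a public channel and then output strings that should be equal and random. In secret key generation, the string should also be independent of what was said. When samples are plentiful and communication is scarce, the figure of merit is the number of bits generated per bit communicated \cite{ZC11}. For interactive protocols with vanishing error, this ratio was characterized by Liu, Cuff and Verd\'u \cite{LCV17} and by Ghazi and Jayram \cite{GJ18}.

These characterizations are {\em weak converses}. They leave open whether a protocol that succeeds with probability $1/2$, say, can use a constant fraction less communication. A {\em strong converse} rules this out. For one-way communication, it follows from hypercontractivity \cite{LCV15,GR16}. For interactive communication the question has remained open. A strong converse for common randomness bits per interaction bit appeared in a draft of \cite{LCV17}, but the final version records that its proof had a gap, caused by a quantity that does not tensorize. Even for the binary symmetric source, the sharp bound of Guruswami and Radhakrishnan \cite{GR16} assumes that the agreed string is determined by Alice's input.

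\subsection{Main Contribution}
We prove an exponential strong converse for interactive common randomness and secret key generation from every finite source (Theorem~\ref{thm:main}). At the per-bit threshold the bound is free of the number of samples and of the number of rounds, and the outputs may depend on the whole transcript.

We then bound the strong converse exponent from both sides in closed form (Theorem~\ref{thm:exponent}). The two bounds agree for binary symmetric sources, and the result carries over to Gaussian sources. In particular, for the binary symmetric source with crossover probability $\epsilon$, every interactive protocol that agrees on $k$ bits of min-entropy with probability $2^{-o(k)}$ must communicate $(4\epsilon(1-\epsilon)-o(1))k$ bits. This removes the restriction in \cite{GR16} for all subexponential success probabilities. Corollary~\ref{cor:minentropy} says what we obtain in the min-entropy formulation when the success probability is exponentially small.

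\subsection{Related Work}
The closest earlier result is due to Tyagi and Watanabe \cite{TW20}. They proved strong converses for the rate regions of interactive common randomness and secret key generation, in which $c$ and $k$ are proportional to the number of samples $n$. Their bounds lose a term $o(n)$, so they give no information when $n$ is much larger than $k$. We use their framework: we condition on success, following Gu and Effros \cite{GE09}, and we replace Markov constraints by penalties, following Oohama \cite{Ooh18}. The conditioning in our tensorization step goes back to Kaspi \cite{Kas85} and is also used in \cite{LCV17,TW20}. What is new here is a penalized inequality with no loss per sample, and its sharp constants.

Bogdanov and Mossel \cite{BM11} found the best agreement exponent for the binary symmetric source without communication. Lower bounds of order $k$ on the communication, without the sharp constant, appear in \cite{CGMS17,GJ18}. The use of maximal correlations of reweighted sources to bound $s$, and the value $s=\rho^2$ for the binary symmetric source, are from \cite{LCV17}; see also \cite{HLPS19}. For a single message, the link between hypercontractivity and strong data processing is due to Ahlswede and G\'acs \cite{AG76}, and the entropic form of hypercontractivity can be found in \cite{Nair14}. Our matching protocol is a version of the one in \cite{GR16}, built on the maximum of Gaussians as in \cite{HS19}.

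\subsection{Paper Outline}
Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:formulation} states the problem and the two theorems. Section~\ref{sec:properties} gives two properties of relative entropy. Section~\ref{sec:defect} introduces the penalized functional and shows that it tensorizes. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exponent} and applies it to binary and Gaussian sources. Section~\ref{sec:conclusion} lists what remains open. The appendices contain the proofs of the two properties.

\section{Notation}\label{sec:notation}
Logarithms are to base $2$, except in the appendices. Random variables take finitely many values unless they are said to be Gaussian. We write $M^j=(M_1,\ldots,M_j)$. Entropy and mutual information under a distribution $Q$ are denoted by $H_Q$ and $I_Q$, and the subscript is omitted when it is clear. Relative entropy is denoted by $D$, and
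\[
D(Q_{Z|M}\|P_Z|Q_M)\triangleq\sum_m Q_M(m)\,D(Q_{Z|M=m}\|P_Z).
\]
The {\em maximal correlation} $\rho(P)$ of a joint distribution $P=P_{XY}$ is the largest value of $\E[u(X)v(Y)]$ over functions $u,v$ with mean zero and variance one. Constants implied by $O(\cdot)$ depend only on the source.

\section{Problem Formulation and Main Results}\label{sec:formulation}
Fix a source $P=P_{XY}$ on a finite set $\mathcal X\times\mathcal Y$, under which $X$ and $Y$ are dependent.

\begin{Definition}\label{def:protocol}
In an {\em $(n,c)$-protocol}, Alice holds $\bX=(X^n,R_A)$ and Bob holds $\bY=(Y^n,R_B)$. The pairs $(X_i,Y_i)$ are i.i.d.\ with distribution $P$, and the private randomness $R_A$, $R_B$ and the samples are mutually independent. The parties send messages $M_1,\ldots,M_r$, where $r$ is arbitrary. The message $M_j$ is a function of $(\bX,M^{j-1})$ for odd $j$ and of $(\bY,M^{j-1})$ for even $j$. The transcript $\Pi=M^r$ ranges over a set of at most $2^c$ elements. Finally, Alice outputs $K_A$, a function of $(\bX,\Pi)$, and Bob outputs $K_B$, a function of $(\bY,\Pi)$.
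\end{Definition}

Messages may be empty, so this covers protocols in which the order of speaking depends on the history. Each party has finitely many deterministic strategies, so nothing is lost by taking $R_A$ and $R_B$ to be finite.

\begin{Definition}\label{def:success}
The {\em success probabilities} of a protocol, for $k$ bits of common randomness and for $\ell$ bits of secret key, are
\begin{align*}
\pcr(k)&\triangleq\sum_z\min\big\{\Pr\{K_A=K_B=z\},\,2^{-k}\big\},\\
\psk(\ell)&\triangleq\sum_{\pi,z}\min\big\{\Pr\{\Pi=\pi,K_A=K_B=z\},\,2^{-\ell}\Pr\{\Pi=\pi\}\big\}.
\end{align*}
We write $\pcr^*(k,c)$ and $\psk^*(k,c)$ for the suprema of $\pcr(k)$ and $\psk(k-c)$, respectively, over all $n$ and all $(n,c)$-protocols.
\end{Definition}

These definitions contain the usual criteria. If the outputs lie in $\{0,1\}^k$, then $1-\pcr(k)$ is the total variation distance between $(K_A,K_B)$ and two copies of a uniform string. If the outputs lie in $\{0,1\}^\ell$, then $1-\psk(\ell)$ is the total variation distance from an ideal key that is independent of $\Pi$. If $K_A$ has min-entropy at least $k$, then $\pcr(k)=\Pr\{K_A=K_B\}$.

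\begin{Definition}\label{def:conversation}
A {\em conversation} for $P$ is a distribution $Q$ of a tuple $(X,Y,M^r)$, with $r\ge1$ arbitrary, such that $Q_{XY}\ll P$. Let $(S_j,\bar S_j)$ be $(X,Y)$ for odd $j$ and $(Y,X)$ for even $j$. Put
\[
\sigma(Q)\triangleq\sum_{j=1}^r I(M_j;S_j|M^{j-1}),\qquad
\tau(Q)\triangleq\sum_{j=1}^r I(M_j;\bar S_j|M^{j-1}).
\]
The conversation is {\em realizable} if $Q_{XY}=P$ and $I(M_j;\bar S_j|S_j,M^{j-1})=0$ for every $j$. With suprema over realizable conversations, define
\[
\omega(a)\triangleq\sup\{\tau(Q)-a\,\sigma(Q)\},\qquad
s\triangleq\sup_{\sigma(Q)>0}\frac{\tau(Q)}{\sigma(Q)}.
\]
\end{Definition}

The number $s\in(0,1]$ is the symmetric strong data processing constant of \cite{LCV17}. Note that $\omega(a)\ge0$ for all $a$ and that $\omega(s)=0$.

\begin{Theorem}\label{thm:main}
There is a constant $B>0$, depending only on $P$, with the following property. Consider any $(n,c)$-protocol, any $a\in[0,1]$ and any $k$ such that
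\[
\Delta\triangleq(1-a)k-c-n\,\omega(a)>0.
\]
Then
\begin{equation}\label{eq:main}
\max\{\pcr(k),\,\psk(k-c)\}\le 2^{-\Delta^2/(Bk)}.
\end{equation}
In particular, if $\delta>0$ and $c\le(1-s-\delta)k$, then $\pcr^*(k,c)$ and $\psk^*(k,c)$ are at most $2^{-\delta^2k/B}$.
\end{Theorem}

Two remarks place this result.

First, the threshold $1-s$ is sharp. The following is known \cite{Tya13,LCV17,GJ18}. For every realizable conversation, every $\delta>0$ and all large $n$, there are $(n,n(\sigma-\tau+\delta))$-protocols with $\pcr(n(\sigma-\delta))\ge1-\delta$, and also such protocols with $\psk(n(\tau-\delta))\ge1-\delta$. Choosing $\tau/\sigma$ close to $s$ shows that $\pcr^*(k,c)$ and $\psk^*(k,c)$ tend to one as $k\to\infty$ if $c/k$ is fixed above $1-s$. Thus, for $s<1$, the largest number of bits generated per bit communicated is $1/(1-s)$ for common randomness and $s/(1-s)$ for secret keys, at {\em every} error level below one. Our proofs do not use this achievability result.

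Second, \eqref{eq:main} also controls the second-order term. A protocol with success probability $p$ needs $c\ge(1-s)k-\sqrt{Bk\log(1/p)}$, however many samples it reads.

To state the second theorem, let $P$ have full support. A {\em tilt} of $P$ is a distribution proportional to $P(x,y)e^{u(x)+v(y)}$ for real functions $u$ and $v$. Let $\bar\rho(P)$ be the supremum of $\rho(T)$ over all tilts $T$ of $P$. For $0<\varrho\le 1$, define
\begin{equation}\label{eq:gamma}
\gamma_\varrho(x)\triangleq
\begin{cases}
\dfrac12\Big(1-x-\varrho\sqrt{1-\dfrac{x^2}{1-\varrho^2}}\,\Big)&\text{if }0\le x<1-\varrho^2,\\[2mm]
0&\text{if }x\ge1-\varrho^2.
\end{cases}
\end{equation}

\begin{Theorem}\label{thm:exponent}
Let $P$ have full support, and put $\rho=\rho(P)$ and $\bar\rho=\bar\rho(P)$. Let $k\ge1$ and $0\le c\le(1-\rho^2)k$ be integers. Then each of $p^*=\pcr^*(k,c)$ and $p^*=\psk^*(k,c)$ satisfies
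\begin{equation}\label{eq:exponent}
k\,\gamma_{\bar\rho}(c/k)\le\log\frac1{p^*}\le k\,\gamma_{\rho}(c/k)+O(\sqrt k).
\end{equation}
The right-hand inequality is achieved with one message.
\end{Theorem}

We show in Section~\ref{sec:exact} that $\bar\rho=\rho$ for binary symmetric sources, so that \eqref{eq:exponent} determines the exponent.

\section{Properties of the Relative Entropy}\label{sec:properties}
The first proposition is a continuity estimate. Its error is relative to the quantity being estimated, and it does not depend on the alphabet of $M$. The proof is in Appendix~\ref{app:perturb}.

\begin{Proposition}\label{prop:perturb}
Let $P_Z$ be a distribution on a finite set. For a distribution $Q$ of $(Z,M)$ with $Q_Z\ll P_Z$, write $d(Q)\triangleq D(Q_{Z|M}\|P_Z|Q_M)$. There is a constant $A\ge1$, depending only on $P_Z$, such that for any two such distributions $Q\ll\tilde Q$ and any $t\in(0,1/2]$,
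\[
|d(Q)-d(\tilde Q)|\le At\,d(\tilde Q)+\frac2t\,D(Q\|\tilde Q).
\]
\end{Proposition}

The second proposition is needed only for Theorem~\ref{thm:exponent}. For distributions $\mu$ on $\mathcal X$ and $\nu$ on $\mathcal Y$, let
\[
J(\mu,\nu)\triangleq\min\{D(R\|P):R_X=\mu,\ R_Y=\nu\}.
\]

\begin{Proposition}\label{prop:convex}
Let $P$ have full support, and let $\alpha,\beta\in(0,1]$ satisfy $(1/\alpha-1)(1/\beta-1)\ge\bar\rho(P)^2$. Then the function
\[
F(\mu,\nu)\triangleq J(\mu,\nu)-\alpha D(\mu\|P_X)-\beta D(\nu\|P_Y)
\]
is jointly convex and nonnegative.
\end{Proposition}

Its proof is in Appendix~\ref{app:convex}.

\section{The Defect of a Conversation}\label{sec:defect}
Conditioning on success produces conversations that are not realizable. We measure how far from realizable they are.

\begin{Definition}\label{def:defect}
Let $Q$ be a conversation for $P$, and write $M=M^r$. Its {\em defect} is
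\[
\Lambda(Q)\triangleq D(Q_{XY}\|P)+\sum_{j=1}^rI(M_j;\bar S_j|S_j,M^{j-1}).
\]
For $Z\in\{X,Y,XY\}$, let $d_Z(Q)\triangleq D(Q_{Z|M}\|P_Z|Q_M)$. For $a,\kappa\ge0$, define
\begin{align*}
\Phi_{a,\kappa}(Q)&\triangleq d_X(Q)+d_Y(Q)-(1+a)\,d_{XY}(Q)-\kappa\Lambda(Q),\\
W_P(a,\kappa)&\triangleq\sup_Q\Phi_{a,\kappa}(Q),
\end{align*}
where the supremum is over all conversations for $P$.
\end{Definition}

The inequality $W_P(a,0)\le0$ is the entropic form of symmetric hypercontractivity. At the other extreme, a realizable $Q$ has $\Lambda(Q)=0$ and
\begin{equation}\label{eq:realizable}
d_{XY}(Q)=\sigma(Q),\qquad d_X(Q)+d_Y(Q)=\sigma(Q)+\tau(Q),
\end{equation}
so that $\Phi_{a,\kappa}(Q)=\tau(Q)-a\sigma(Q)$.

\begin{Lemma}\label{lem:simulate}
For every conversation $Q$ there is a realizable conversation $\tilde Q$ with $D(Q\|\tilde Q)=\Lambda(Q)$. Moreover,
\begin{equation}\label{eq:defectentropy}
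\Lambda(Q)=\E_Q\Big[\log\frac1{P(X,Y)}\Big]+\sum_{j=1}^rH(M_j|S_j,M^{j-1})-H(X,Y,M).
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Let $\tilde Q(x,y,m^r)\triangleq P(x,y)\prod_{j=1}^rQ(m_j|s_j,m^{j-1})$, where $s_j$ is $x$ or $y$ according to the parity of $j$, and undefined conditional distributions are chosen arbitrarily. This conversation is realizable, and $Q\ll\tilde Q$. The chain rule gives $D(Q\|\tilde Q)=\Lambda(Q)$. Expanding $D(Q\|\tilde Q)$ directly gives \eqref{eq:defectentropy}.
\end{IEEEproof}

\begin{Lemma}\label{lem:tensor}
For any two finite sources $P_1$ and $P_2$, any $a\in[0,1]$ and any $\kappa\ge0$,
\[
W_{P_1\times P_2}(a,\kappa)\le W_{P_1}(a,\kappa)+W_{P_2}(a,\kappa).
\]
\end{Lemma}
\begin{IEEEproof}
Let $Q$ be a conversation for $P_1\times P_2$, with $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$. We derive two conversations from it. The conversation $Q^{(1)}$ for $P_1$ has sources $(X_1,Y_1)$ and messages $(Y_2,M_1),M_2,\ldots,M_r$. The conversation $Q^{(2)}$ for $P_2$ has sources $(X_2,Y_2)$ and messages $(X_1,M_1),M_2,\ldots,M_r$. Put
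\[
\xi\triangleq I(X_1;Y_2|M),\qquad \zeta\triangleq I(X_2;Y_1|X_1,Y_2,M).
\]
The chain rule gives
\begin{align*}
H(X_1|Y_2,M)+H(X_2|X_1,M)&=H(X|M)-\xi,\\
H(Y_1|Y_2,M)+H(Y_2|X_1,M)&=H(Y|M)-\xi,\\
H(X_1,Y_1|Y_2,M)+H(X_2,Y_2|X_1,M)&=H(X,Y|M)-\xi+\zeta.
\end{align*}
Each $d_Z$ equals $\E[-\log P_Z(Z)]$ minus a conditional entropy, and the expectation is additive over the two sources. Hence
\begin{align}
d_X(Q^{(1)})+d_X(Q^{(2)})&=d_X(Q)+\xi,\notag\\
d_Y(Q^{(1)})+d_Y(Q^{(2)})&=d_Y(Q)+\xi,\label{eq:dsum}\\
d_{XY}(Q^{(1)})+d_{XY}(Q^{(2)})&=d_{XY}(Q)+\xi-\zeta.\notag
\end{align}

Next, we add the expressions \eqref{eq:defectentropy} for the two defects. Besides $M^{j-1}$, the message $M_j$ is conditioned on $(X_1,Y_2)$ in one conversation and on $S_j$ in the other. The first of these is $Q^{(1)}$ for odd $j$ and $Q^{(2)}$ for even $j$. The enlarged first messages contribute $H(Y_2|X_1)$ and $H(X_1|X_2)$. The message terms therefore add up to
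\[
\sum_{j=1}^rH(M_j|S_j,M^{j-1})+H(M|X_1,Y_2)+H(Y_2|X_1)+H(X_1|X_2).
\]
The joint entropies add up to
\[
H(X_1,Y_1,Y_2,M)+H(X_1,X_2,Y_2,M)=H(X,Y,M)+H(X_1,Y_2,M)+\zeta.
\]
Subtracting, we obtain
\begin{equation}\label{eq:lsum}
\Lambda(Q^{(1)})+\Lambda(Q^{(2)})=\Lambda(Q)-I(X_1;X_2)-\zeta.
\end{equation}
By \eqref{eq:dsum} and \eqref{eq:lsum},
\[
\Phi_{a,\kappa}(Q^{(1)})+\Phi_{a,\kappa}(Q^{(2)})-\Phi_{a,\kappa}(Q)=(1-a)\xi+(1+a+\kappa)\zeta+\kappa I(X_1;X_2)\ge0.
\]
Taking the supremum over $Q$ proves the lemma.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Fix an $(n,c)$-protocol, and let $\bP$ be the distribution of $(\bX,\bY)$. The first two subsections derive a single-letter bound for all $a\in[0,1]$ and $\kappa\ge0$, which will also be used for Theorem~\ref{thm:exponent}. The third subsection chooses these parameters.

\subsection{Bounding the Entropy of an Agreed String}
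Let $Q$ be a distribution of $(\bX,\bY)$ with $D(Q\|\bP)\le g$, under which $K_A=K_B$ with probability one. Denote the common output by $K$. We claim that
\begin{equation}\label{eq:oneshot}
(1-a)H_Q(\Pi,K)\le H_Q(\Pi)+nW_P(a,\kappa)+(1+a+\kappa)g.
\end{equation}

We may assume that $r$ is even. Append the message $M_{r+1}\triangleq K_A$, so that $M=(\Pi,K)$. This makes $Q$ a conversation for $\bP$. Each message is a function of the speaker's input and the earlier messages. Therefore
\begin{equation}\label{eq:deterministic}
\Lambda(Q)=D(Q\|\bP)\le g,\qquad d_{XY}(Q)=D(Q\|\bP)+H(M)\le g+H(M).
\end{equation}
Given $\bX$ and the earlier messages, Alice's messages have no entropy. Given $\bY$ and the earlier messages, neither do Bob's, and neither does $M_{r+1}=K_B$. It follows that
\[
H(M|\bX)+H(M|\bY)\le\sum_{j\le r\text{ even}}H(M_j|M^{j-1})+\sum_{j\le r\text{ odd}}H(M_j|M^{j-1})=H(\Pi),
\]
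and hence
\begin{equation}\label{eq:marginals}
d_X(Q)+d_Y(Q)\ge I(M;\bX)+I(M;\bY)\ge2H(M)-H(\Pi).
\end{equation}

The source $\bP$ is the product of $n$ copies of $P$ and of the distribution of $(R_A,R_B)$. A source with independent components has $d_X+d_Y\le d_{XY}$, so its value of $W$ is at most zero. Lemma~\ref{lem:tensor} thus gives $\Phi_{a,\kappa}(Q)\le nW_P(a,\kappa)$. Substituting \eqref{eq:deterministic} and \eqref{eq:marginals} yields \eqref{eq:oneshot}.

\subsection{Conditioning on Success}
Let $p$ be either $\pcr(k)$ or $\psk(k-c)$. Assume that $p>0$, and put $g\triangleq\log(1/p)$. We show that
\begin{equation}\label{eq:key}
(1-a)k\le c+nW_P(a,\kappa)+(2+\kappa)g.
\end{equation}

For common randomness, let $Q$ have density $p^{-1}\mathbf 1\{K_A=K_B\}\,w(K_A)$ with respect to $\bP$, where
\[
w(z)\triangleq\min\Big\{1,\frac{2^{-k}}{\Pr\{K_A=K_B=z\}}\Big\}.
\]
By Definition~\ref{def:success}, $Q$ is a probability distribution. Its density is at most $2^g$, so $D(Q\|\bP)\le g$. Every value of $K$ has $Q$-probability at most $2^{g-k}$, so $H_Q(\Pi,K)\ge k-g$. Since $H_Q(\Pi)\le c$, the bound \eqref{eq:oneshot} implies \eqref{eq:key}.

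For secret keys, let $\ell\triangleq k-c$ and use the weight
\[
w(\pi,z)\triangleq\min\Big\{1,\frac{2^{-\ell}\Pr\{\Pi=\pi\}}{\Pr\{\Pi=\pi,K_A=K_B=z\}}\Big\}
\]
in the same way. Again $D(Q\|\bP)\le g$. Now $Q(\pi,z)\le2^{g-\ell}\Pr\{\Pi=\pi\}$, and Gibbs' inequality gives $H_Q(\Pi,K)\ge\ell-g+H_Q(\Pi)$. By \eqref{eq:oneshot},
\[
(1-a)(\ell-g)\le ac+nW_P(a,\kappa)+(1+a+\kappa)g.
\]
Adding $(1-a)(c+g)$ to both sides gives \eqref{eq:key}.

\subsection{Removing the Defect}
Let $A$ be the largest of the constants that Proposition~\ref{prop:perturb} assigns to $P_X$, $P_Y$ and $P_{XY}$. We show that for $a\in[0,1]$ and $\eta\in(0,1]$,
\begin{equation}\label{eq:soft}
W_P\big(a+\eta,\,50A/\eta\big)\le\omega(a).
\end{equation}

Let $Q$ be a conversation for $P$, and let $\tilde Q$ be given by Lemma~\ref{lem:simulate}. Put $\Lambda=\Lambda(Q)$, $\tilde d=d_{XY}(\tilde Q)$ and $t=\eta/(5A)$. By data processing, $d_X(\tilde Q)$ and $d_Y(\tilde Q)$ are at most $\tilde d$, and the relative entropy between any two corresponding marginals of $Q$ and $\tilde Q$ is at most $\Lambda$. Hence
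\begin{align*}
d_X(Q)+d_Y(Q)&\stackrel{\text{(a)}}{\le}d_X(\tilde Q)+d_Y(\tilde Q)+2At\,\tilde d+4\Lambda/t\\
&\stackrel{\text{(b)}}{\le}(1+a+2At)\,\tilde d+\omega(a)+4\Lambda/t,
\end{align*}
where (a) uses Proposition~\ref{prop:perturb}, and (b) uses \eqref{eq:realizable} and the definition of $\omega(a)$. Proposition~\ref{prop:perturb} also gives $d_{XY}(Q)\ge(1-At)\tilde d-2\Lambda/t$. Since $1+a+\eta\le3$, we get
\[
(1+a+\eta)\,d_{XY}(Q)\ge(1+a+\eta-3At)\,\tilde d-6\Lambda/t.
\]
As $\eta=5At$, the coefficients of $\tilde d$ in the last two displays are equal. Subtracting gives
\[
d_X(Q)+d_Y(Q)-(1+a+\eta)\,d_{XY}(Q)\le\omega(a)+10\Lambda/t,
\]
which is \eqref{eq:soft}.

Now let $a$, $k$ and $\Delta$ be as in the theorem, and take $\eta\triangleq\Delta/(2k)$. Since $\Delta\le(1-a)k$, we have $a+\eta\le1$. Apply \eqref{eq:key} with the parameters $(a+\eta,50A/\eta)$, and use \eqref{eq:soft}. The result is
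\[
\frac\Delta2=\Delta-\eta k\le\Big(2+\frac{50A}\eta\Big)g\le\frac{104Ak}{\Delta}\,g.
\]
Thus $g\ge\Delta^2/(208Ak)$, which is \eqref{eq:main} with $B=208A$. The last assertion of the theorem is the case $a=s$, in which $\omega(a)=0$. \hfill\IEEEQED

\subsection{Comparison to Earlier Approaches}
One might try to apply the one-way argument to each message in turn, conditionally on the transcript so far. This requires a bound on the correlation of $P^n$ inside a rectangle, and no such bound holds. For example, condition the binary symmetric source on the event that both strings are constant. The two remaining bits have correlation tending to one as $n\to\infty$. Lemma~\ref{lem:tensor} avoids this difficulty by treating the whole conversation at once.

In our notation, the method of \cite{TW20} amounts to using the convergence of $W_P(a,\kappa)$ to $\omega(a)$ as $\kappa\to\infty$. For finite $\kappa$, the remaining error is multiplied by $n$ in \eqref{eq:key}. The bound \eqref{eq:soft} moves this error into the parameter $a$, where it is multiplied by $k$ instead. This is why the number of samples disappears.

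\section{Sources with an Exact Strong Converse Exponent}\label{sec:exact}
We first prove the two halves of Theorem~\ref{thm:exponent}. Both use the following parametrization. Given $\varrho\in(0,1)$ and $x\in[0,1-\varrho^2]$, define $\theta\in(0,\pi/2)$ and $\phi\in[0,\theta/2]$ by
\begin{equation}\label{eq:angles}
\varrho=\cos\theta,\qquad x=\sin\theta\,\sin(\theta-2\phi)=\cos^2\phi-\cos^2(\theta-\phi).
\end{equation}
Then $x+\varrho\sqrt{1-x^2/(1-\varrho^2)}=\cos2\phi$, so that $\gamma_\varrho(x)=\sin^2\phi$.

\subsection{Converse}
\begin{Lemma}\label{lem:sharp}
Let $P$ have full support, and let $\bar\rho=\bar\rho(P)$. If $\bar\rho^2<a\le\bar\rho$ and $\kappa=(\bar\rho^2-a^2)/(a-\bar\rho^2)$, then $W_P(a,\kappa)\le0$.
\end{Lemma}
\begin{IEEEproof}
Put $b=1+a+\kappa$, $\alpha=(1+\kappa)/b$ and $\beta=1/b$. Then
\[
(1/\alpha-1)(1/\beta-1)=\frac{a(a+\kappa)}{1+\kappa}=\bar\rho^2,
\]
so Proposition~\ref{prop:convex} applies to both $(\alpha,\beta)$ and $(\beta,\alpha)$. Let $Q$ be a conversation. For $0\le j\le r$, define the following expectations over $M^j$:
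\begin{align*}
x_j&\triangleq\E\,D(Q_{X|M^j}\|P_X),&y_j&\triangleq\E\,D(Q_{Y|M^j}\|P_Y),\\
z_j&\triangleq\E\,D(Q_{XY|M^j}\|P),&J_j&\triangleq\E\,J(Q_{X|M^j},Q_{Y|M^j}).
\end{align*}
Write $\nabla x_j=x_j-x_{j-1}$, and similarly for the other sequences. The pairs $(Q_{X|M^j},Q_{Y|M^j})$ form a martingale. For odd $j$, Jensen's inequality and Proposition~\ref{prop:convex} give
\[
b\,\nabla J_j\ge(1+\kappa)\nabla x_j+\nabla y_j.
\]
Also $\nabla z_j-\nabla x_j=I(M_j;Y|X,M^{j-1})$. Therefore
\begin{equation}\label{eq:step}
\nabla x_j+\nabla y_j\le b\,\nabla J_j-\kappa\nabla z_j+\kappa I(M_j;\bar S_j|S_j,M^{j-1}).
\end{equation}
Exchanging the roles of $X$ and $Y$ proves \eqref{eq:step} for even $j$. The nonnegativity in Proposition~\ref{prop:convex} gives $x_0+y_0\le bJ_0$. Adding \eqref{eq:step} over all $j$, and noting that $z_0=D(Q_{XY}\|P)$, we obtain
\[
x_r+y_r\le bJ_r-\kappa z_r+\kappa\Lambda(Q).
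\]
Finally, $J_r\le z_r$ by the definition of $J$, and $b-\kappa=1+a$. Hence $\Phi_{a,\kappa}(Q)\le0$.
\end{IEEEproof}

We can now prove the left-hand inequality in \eqref{eq:exponent}. It is trivial unless $x=c/k<1-\bar\rho^2$. In that case, use \eqref{eq:angles} with $\varrho=\bar\rho$, and note that $\phi>0$. Write $C=1-\varrho^2$ and $a=\varrho^2+u$, where $0<u\le\varrho-\varrho^2$. The parameter of Lemma~\ref{lem:sharp} is then
\begin{equation}\label{eq:kappa}
\kappa=\frac{\varrho^2C}{u}-2\varrho^2-u.
\end{equation}
Choose $u=\cos\theta\sin\theta\tan\phi$. This lies in the allowed range because $0<\phi\le\theta/2$. We compute
\begin{align*}
(1-a)-(2+\kappa)\sin^2\phi&=C\cos2\phi-u\cos^2\phi-\frac{\varrho^2C}{u}\sin^2\phi\\
&=\sin^2\theta\cos2\phi-\cos\theta\sin\theta\sin2\phi=x.
\end{align*}
Thus $(1-a)k-c=(2+\kappa)k\sin^2\phi$. By \eqref{eq:key} and Lemma~\ref{lem:sharp}, every protocol has $g\ge k\sin^2\phi=k\gamma_{\bar\rho}(c/k)$.

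\subsection{A Protocol with One Message}\label{sec:protocol}
Use \eqref{eq:angles} with $\varrho=\rho$ and $x=c/k$; note that $\rho<1$ because $P$ has full support. Let $h\triangleq\lfloor k\cos^2\phi\rfloor$. Then $h-c=\lfloor k\cos^2(\theta-\phi)\rfloor\ge0$.

Let $u$ and $v$ attain the maximal correlation of $P$. Split the samples into $2^h$ blocks of length $m$, indexed by $i\in\{0,1\}^h$. Let $U_i$ and $V_i$ be the sums of $u(X)$ and of $v(Y)$ over block $i$, divided by $\sqrt m$. The pairs $(U_i,V_i)$ are i.i.d. As $m\to\infty$, each converges in distribution to a standard Gaussian pair with correlation $\rho$.

Alice finds the index $I$ that maximizes $U_i$ and sends its first $c$ bits. Among the $2^{h-c}$ indices with that prefix, Bob finds the index $I'$ that maximizes $V_i$. Ties are broken uniformly at random, so $I$ is uniform. For common randomness, the outputs are $I$ and $I'$. For a secret key, they are the last $h-c$ bits of these indices. The outputs can be padded with zeros to length $k$ or $k-c$.

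Put $t_1\triangleq\sqrt{2(h+2)\ln2}$ and $t_2\triangleq\sqrt{2(h-c+2)\ln2}$. For large $m$, the Gaussian tail bound gives $\Pr\{U_i>t_1\}\le2^{-h-2}$ and $\Pr\{V_i>t_2\}\le2^{-(h-c)-2}$. Fix $i$. With probability at least $1/2$, every other index $j$ has $U_j\le t_1$, and every other index $j$ with the same prefix has $V_j\le t_2$. This event is independent of $(U_i,V_i)$. Therefore
\[
\Pr\{I=I'=i\}\ge\tfrac12\Pr\{U_i>t_1,V_i>t_2\}.
\]
We have $(t_1,t_2)=\sqrt{2k\ln2}\,(\cos\phi,\cos(\theta-\phi))+O(1)$, and
\[
\cos^2\phi-2\cos\theta\cos\phi\cos(\theta-\phi)+\cos^2(\theta-\phi)=\sin^2\theta.
\]
Hence the limiting Gaussian density is $2^{-k+O(\sqrt k)}$ throughout the square $[t_1,t_1+1]\times[t_2,t_2+1]$. For large $m$, it follows that $\Pr\{I=I'=i\}\ge2^{-k-O(\sqrt k)}$ for every $i$.

The transcript is uniform, so $2^{-(k-c)}\Pr\{\Pi=\pi\}=2^{-k}$. Each of the two sums in Definition~\ref{def:success} therefore has $2^h$ terms of size at least $2^{-k-O(\sqrt k)}$. Both success probabilities are at least $2^{-k\sin^2\phi-O(\sqrt k)}$, which completes the proof of Theorem~\ref{thm:exponent}. \hfill\IEEEQED

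\subsection{Binary Symmetric and Gaussian Sources}
The binary symmetric source with correlation $\rho\in(0,1)$ is given by $P(x,y)=(1+\rho xy)/4$ for $x,y\in\{-1,1\}$. Its crossover probability is $\epsilon=(1-\rho)/2$. For a Gaussian source, we allow the protocol to depend measurably on the samples.

\begin{Corollary}\label{cor:exact}
For the binary symmetric source and for the standard bivariate Gaussian source with correlation $\rho\in(0,1)$, and for integers $k\ge1$ and $0\le c\le(1-\rho^2)k$, both $\pcr^*(k,c)$ and $\psk^*(k,c)$ lie between $2^{-k\gamma_\rho(c/k)-O(\sqrt k)}$ and $2^{-k\gamma_\rho(c/k)}$.
\end{Corollary}
\begin{IEEEproof}
For the binary source it suffices to show that $\bar\rho=\rho$. This is known \cite{LCV17}, and we include the short argument. Let $T$ be a tilt, and put $\lambda_+=\sqrt{T(1,1)T(-1,-1)}$ and $\lambda_-=\sqrt{T(1,-1)T(-1,1)}$. Tilting preserves the ratio $\lambda_+/\lambda_-=(1+\rho)/(1-\rho)$. By the Cauchy--Schwarz inequality, $T_X(1)T_X(-1)$ and $T_Y(1)T_Y(-1)$ are both at least $(\lambda_++\lambda_-)^2$. Therefore
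\[
\rho(T)=\frac{\lambda_+^2-\lambda_-^2}{\sqrt{T_X(1)T_X(-1)T_Y(1)T_Y(-1)}}\le\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}=\rho,
\]
with equality for $T=P$.

For the Gaussian source, the protocol of Section~\ref{sec:protocol} applies with $m=1$. For the converse, describe each party of a given protocol by a measurable map from $\mathbb R^n$ to the distributions on its finite set of deterministic strategies. Discard the strategies that have probability zero. Every remaining pair of strategies occurs with positive probability, so these pairs produce at most $2^c$ transcripts. Approximate the two maps in $L^1$ by continuous maps, and apply them to normalized sums of binary symmetric samples. By the central limit theorem, this gives protocols for the binary source whose joint distribution of strategies is arbitrarily close to the original one. The success probabilities are continuous in that distribution, so the bound for the binary source carries over.
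\end{IEEEproof}

We end with the formulation of \cite{GR16}. Write $C=4\epsilon(1-\epsilon)=1-\rho^2$. Suppose that $K_A$ is determined by $X^n$ and has min-entropy $k$. It is shown in \cite{GR16} that the optimal communication for agreement probability $2^{-g}$ is then, up to $o(k)$,
\begin{equation}\label{eq:GR}
C(k-g)-2\sqrt{C(1-C)kg}.
\end{equation}

\begin{Corollary}\label{cor:minentropy}
Consider any $(n,c)$-protocol for the binary symmetric source with $\Pr\{K_A=K_B\}=2^{-g}$, and let $k>0$.
\begin{enumerate}
\item[(i)] If $K_A$ has entropy at least $k$ conditionally on the event $\{K_A=K_B\}$, then $c$ is at least \eqref{eq:GR}.
\item[(ii)] If $K_A$ has min-entropy at least $k$, then $c$ is at least \eqref{eq:GR} minus $Cg$.
\end{enumerate}
\end{Corollary}
\begin{IEEEproof}
For (i), apply \eqref{eq:oneshot} to $\bP$ conditioned on $\{K_A=K_B\}$. With $a=\rho^2+u$, Lemma~\ref{lem:sharp} and \eqref{eq:kappa} give
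\begin{equation}\label{eq:linear}
c\ge(C-u)k-\Big(C+\frac{\rho^2C}{u}\Big)g\qquad\text{for }0<u\le\rho-\rho^2.
\end{equation}
If $0<g\le k(1-\rho)/(1+\rho)$, then $u=\rho\sqrt{Cg/k}$ is in this range and gives \eqref{eq:GR}. If $g=0$, let $u\to0$. For larger $g$, the expression \eqref{eq:GR} is negative.

For (ii), we have $\pcr(k)=2^{-g}$, so \eqref{eq:key} applies. The coefficient of $g$ there is $2+\kappa=2C+\rho^2C/u-u$, which exceeds the coefficient in \eqref{eq:linear} by at most $C$. The same choices of $u$ complete the proof.
\end{IEEEproof}

By symmetry, the protocol of Section~\ref{sec:protocol} outputs a string that is uniform conditionally on agreement. Since $\cos(\theta-\phi)=\rho\cos\phi+\sqrt C\sin\phi$, it attains \eqref{eq:GR} up to lower-order terms. Part (i) is therefore tight. Part (ii) is tight to first order whenever $g=o(k)$.

\section{Conclusion and Future Work}\label{sec:conclusion}
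The communication threshold for interactive common randomness and secret key generation does not move when the error probability is allowed to approach one, even with unlimited samples and rounds. For binary symmetric and Gaussian sources, we found the exact exponent under the total variation criterion, and interaction does not improve it.

Three questions remain. First, when only the unconditional min-entropy of $K_A$ is constrained and $g$ is proportional to $k$, Corollary~\ref{cor:minentropy}(ii) leaves a gap of $Cg$ bits. We do not know whether interaction can beat \eqref{eq:GR} in that regime. Second, when $\bar\rho>\rho$, Theorem~\ref{thm:main} identifies the threshold, but Theorem~\ref{thm:exponent} does not identify the exponent. Third, Lemma~\ref{lem:tensor} uses the presence of exactly two parties, and a sample-free strong converse for three or more parties would need a different argument.

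\appendices
\section{Proof of Proposition~\ref{prop:perturb}}\label{app:perturb}
The claim does not depend on the base of the logarithm, and we use natural logarithms. Restrict $Z$ to the support of $P_Z$, and let $p_{\min}$ be the smallest probability of $P_Z$. Put
\[
q(z,m)\triangleq\frac{\tilde Q(z|m)}{P_Z(z)}\in[0,1/p_{\min}],\qquad L\triangleq\ln q(Z,M).
\]
The variable $L$ is finite almost surely under both $\tilde Q$ and $Q$. We have $d(\tilde Q)=\E_{\tilde Q}L$, and
\begin{equation}\label{eq:app1}
0\le d(Q)-\E_QL=\sum_mQ_M(m)\,D(Q_{Z|M=m}\|\tilde Q_{Z|M=m})\le D(Q\|\tilde Q).
\end{equation}

Define $\varphi(q)\triangleq q\ln q-q+1$ and $\psi(q)\triangleq q(\ln q)^2e^{|\ln q|/2}$, with $\varphi(0)=1$ and $\psi(0)=0$. Both functions are continuous on $[0,\infty)$. The function $\varphi$ is positive except at $q=1$, where $\psi/\varphi$ tends to $2$. Hence there is $A\ge1$ such that $\psi\le2A\varphi$ on $[0,1/p_{\min}]$. Consequently,
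\[
\E_{\tilde Q}\big[L^2e^{|L|/2}\big]=\sum_{z,m}\tilde Q_M(m)P_Z(z)\psi(q(z,m))\le2A\sum_{z,m}\tilde Q_M(m)P_Z(z)\varphi(q(z,m))=2A\,d(\tilde Q).
\]
For $0<t\le1/2$, Taylor's theorem gives $e^{\pm tL}\le1\pm tL+\frac12t^2L^2e^{|L|/2}$. Thus
\[
\ln\E_{\tilde Q}e^{\pm tL}\le\pm t\,d(\tilde Q)+At^2d(\tilde Q).
\]
The variational formula for relative entropy gives $\pm t\,\E_QL\le D(Q\|\tilde Q)+\ln\E_{\tilde Q}e^{\pm tL}$. Therefore
\[
|\E_QL-d(\tilde Q)|\le At\,d(\tilde Q)+\frac1tD(Q\|\tilde Q).
\]
Together with \eqref{eq:app1} and $1+1/t\le2/t$, this proves the proposition. \hfill\IEEEQED

\section{Proof of Proposition~\ref{prop:convex}}\label{app:convex}
We again use natural logarithms. The tilts of $P$ form an exponential family. Its sufficient statistics are the indicators of the values of $X$ and of $Y$, with one value of each omitted, and this representation is minimal because $P$ has full support. We use the following standard facts \cite[Chapter~3]{WJ08}. Every pair $(\mu,\nu)$ of strictly positive distributions is the pair of marginals of exactly one tilt $T$. On the set of such pairs, $J$ is the smooth convex conjugate of the log-partition function. Its Hessian at $(\mu,\nu)$ is the inverse of the covariance matrix of the sufficient statistics under $T$.

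Let $\dot\mu$ and $\dot\nu$ be signed measures of total mass zero, and write $\dot\mu(u)=\sum_x\dot\mu(x)u(x)$. By the variational formula for the inverse of a quadratic form, the second derivative of $J$ in the direction $(\dot\mu,\dot\nu)$ is
\[
J''=\sup_{u,v}\big\{2\dot\mu(u)+2\dot\nu(v)-\Var_T(u(X)+v(Y))\big\}.
\]
The definition of $\bar\rho$, the hypothesis on $(\alpha,\beta)$ and the inequality of arithmetic and geometric means give
\[
\Var_T(u(X)+v(Y))\le\Var_\mu u+\Var_\nu v+2\bar\rho\sqrt{\Var_\mu u\,\Var_\nu v}\le\frac{\Var_\mu u}{\alpha}+\frac{\Var_\nu v}{\beta}.
\]
Hence
\[
J''\ge\sup_u\Big\{2\dot\mu(u)-\frac{\Var_\mu u}\alpha\Big\}+\sup_v\Big\{2\dot\nu(v)-\frac{\Var_\nu v}\beta\Big\}
=\alpha\sum_x\frac{\dot\mu(x)^2}{\mu(x)}+\beta\sum_y\frac{\dot\nu(y)^2}{\nu(y)}.
\]
The last expression is the second derivative of $\alpha D(\mu\|P_X)+\beta D(\nu\|P_Y)$. So $F$ is convex on the strictly positive pairs.

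The function $J$ is finite, convex and lower semicontinuous on a polytope, so it is continuous there \cite[Theorem~10.2]{Roc70}. Convexity of $F$ therefore extends to all pairs. Each of $J$, $D(\cdot\|P_X)$ and $D(\cdot\|P_Y)$ is nonnegative and vanishes at the interior point $(P_X,P_Y)$. Thus $F$ and its gradient vanish at that point, and convexity gives $F\ge0$. \hfill\IEEEQED

\end{document}
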